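\documentclass[a4paper,10pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cl}{\operatorname{cl}}
\begin{document}
\title{Restoring Poincar\'e duality in discrete spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An orientable finite real spectral triple on a large graph of bounded degree
acquires integral, local Poincar\'e duality after adding heavy fermions, with
no change in its algebra, its metric or its low spectrum. The only
obstruction is a parity. As an application, the doubled Dirac operator and
the distance of any closed spin manifold are limits of commutative finite
triples satisfying the first order, orientability and duality axioms.
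\end{abstract}

\section{Generic}

Rivero \cite{previous} proposed to reach the circle through finite spectral
triples whose intersection matrix is the $n\times n$ circulant
$$
q^{(n)}=\begin{pmatrix}-1&1&&1\\ 1&-1&\ddots&\\ &\ddots&\ddots&1\\
1&&1&-1\end{pmatrix}.
$$
This matrix is singular when $6$ divides $n$. His sequel \cite{around} weighs
several remedies and asks for one that is not tied to a particular example.
We give such a remedy, for the strong, $KK$-theoretic form of duality.

We use the framework of \cite{connes,kr1,PS,cacic}. A {\it triple} on a
finite set $X$ consists of a unital $*$-representation of $A=\C^X$ on a finite
dimensional Hilbert space $H$, a grading $\gamma$ commuting with $A$, an odd
selfadjoint operator $D$, and an antiunitary $J$, such that
$$
J^2=\epsilon,\quad JD=DJ,\quad J\gamma=\sigma\gamma J,\quad
[f,g^\circ]=0,\quad [[D,f],g^\circ]=0\qquad(f,g\in A).
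$$
Here $g^\circ=J\bar gJ^{-1}$, and $(\epsilon,\sigma)=(1,1),(-1,-1),(-1,1),
(1,-1)$ in $KO$-dimension $0,2,4,6$. The last identity is the first order
condition. Let $e_x$ be the minimal projections of $A$, and put
$H_{xy}=e_xe_y^\circ H$. The intersection matrix is
$q_{xy}={\rm Tr}(\gamma|H_{xy})$, and $q^T=\sigma q$. The triple is
{\it orientable} if $\gamma$ is a scalar on each $H_{xy}$; then
$\dim H_{xy}=|q_{xy}|$. Connes' distance is
$$d_D(x,y)=\sup\{|f(x)-f(y)|:\|[D,f]\|\le1\},$$
where real $f$ suffice.

{\it Poincar\'e duality} means that the class
$\mu\in KK(A\otimes A^\circ,\C)$ of the triple has a dual class $\beta$, with
$\beta\otimes_A\mu=1_{A^\circ}$ and $\mu\otimes_{A^\circ}\beta=1_A$
\cite{asterisque}. Since $KK$ is additive and $KK(\C,\C)=\Z$, these classes
are integer matrices, $\mu$ is $q$, and the products are matrix products. So
duality holds exactly when $q$ is unimodular, and $\beta$ is then given by
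$q^{-1}$. The weaker condition $\det q\ne0$ is rational duality.

The first remedy in \cite{around} is to discard the bad sizes. As
$|\det q^{(n)}|=2-2\cos(n\pi/3)$, this leaves only those prime to $6$.

The second is to put $-3$ on the diagonal. The eigenvalues then lie in
$[-5,-1]$ and are not all $-1$, so only rational duality is obtained.
Lorenzini \cite{lorenzini} has shown that, for the adjacency matrix $A_G$ of
any connected graph, some choice of positive integers $a_x$ makes
${\rm diag}(a_x)-A_G$ unimodular. This is the closest algebraic result we
know. It provides no control of the inverse and does not involve $D$.

The third is to adjust $D$. This cannot help, since $\mu$ does not depend on
$D$. In fact homogeneity itself has to be given up. If all the rows of a
nonsingular $q$ have the same sum $c$, then $c\neq0$ and the index of $D$ is
$c|X|$. So $D$ has at least $|X|$ zero modes, and its spectrum cannot approach
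that of a compact manifold.

Elsewhere, G\"ockeler and Sch\"ucker \cite{GS} found that each lattice Dirac
operator they tried violates either the first order condition or duality. In
particle models, rational duality has been repaired in individual cases by
changing the fermion content \cite{schelp}. Our first result does this in
general, and makes both $\mu$ and $\beta$ local.

Say that a graph $G$ on $X$ {\it supports} a triple if $H_{xy}=0$ whenever
$x\ne y$ are not adjacent. For $\Delta\geq1$ put $K=40((80\Delta)^2+1)$ and
$R=12K+1$.

\begin{theorem}\label{main}
Let $T$ be an orientable triple on $X$ with all $\dim H_{xy}\le b$, supported
by a connected graph $G$ of degree at most $\Delta$. Suppose $|X|\ge K$, and
that $|X|$ is even or the $KO$-dimension is $0$. For every $m>0$ there is a
triple $T'$ on $X$, of the same $KO$-dimension, such that:
\begin{enumerate}
\item[(i)] $T\oplus T'$ is orientable and has Poincar\'e duality;
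\item[(ii)] its intersection matrix and the inverse of that matrix vanish on
pairs at graph distance greater than $R$, and their entries are bounded in
terms of $\Delta$ and $b$ alone;
\item[(iii)] $D'^2=m^2$ and
$\|[D',f]\|\le 2Rm\max_{xy\in G}|f(x)-f(y)|$.
\end{enumerate}
In particular, if $d_D\le h$ on the edges of $G$ and $m=1/(2Rh)$, then $T$ and
$T\oplus T'$ have the same seminorm $\|[D,\cdot\,]\|$, the same distance, and
the same spectrum in $(-m,m)$.

If $|X|$ is odd, no triple on $X$ of $KO$-dimension $2$, $4$ or $6$ has
Poincar\'e duality.
\end{theorem}

The mass $m$ is a fixed multiple of the inverse lattice spacing, so the new
fermions decouple in the continuum limit.

The second result concerns that limit. Let $M$ be a closed connected
Riemannian spin manifold of dimension $d\ge1$, with spinor bundle ${\cal S}$
and Dirac operator $D_M$. Its charge conjugation ${\cal C}$ is parallel and
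satisfies ${\cal C}^2=\pm1$ and ${\cal C}D_M=\pm D_M{\cal C}$. With Pauli
matrices $\tau_j$, set
$$\hat H=\C^2\otimes L^2({\cal S}),\qquad \hat D=\tau_2\otimes D_M,\qquad
\hat\gamma=\tau_3 .$$
Let $\hat J$ be ${\rm conj}\otimes{\cal C}$ if ${\cal C}$ anticommutes with
$D_M$, and $\tau_1{\rm conj}\otimes{\cal C}$ otherwise. In both cases $\hat J$
commutes with $\hat D$ and with $\tau_1$. For the circle, $\hat D$ is the
two-component operator sought in \cite{previous}.

\begin{theorem}\label{limit}
For every small $\delta>0$ there are an orientable triple with Poincar\'e
duality on a finite set $X$, a map $p:X\to M$ with $\delta$-dense image, and a
contraction $\hat V:\hat H\to H$, with the following properties. The constant
$c$ depends only on $M$.
\begin{enumerate}
\item[(i)] $q_{xy}=(q^{-1})_{xy}=0$ if $d_M(px,py)>2\delta$.
\item[(ii)] $|d_D(x,y)-d_M(px,py)|\le c\,\delta^{1/2}$ for all $x,y$.
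\item[(iii)] $\|(D-i)^{-1}-\hat V(\hat D-i)^{-1}\hat V^*\|\le c\,\delta^{1/4}$,
and the eigenvalues of $D$ converge with multiplicity to those of $\hat D$ as
$\delta\to0$.
\item[(iv)] $\gamma\hat V=\hat V\hat\gamma$, and the operators
$\hat V^*\hat V-1$, $J\hat V-\hat V\hat J$ and $(f\circ p)\hat V-\hat Vf$, for
$f\in C(M)$, tend strongly to zero.
\end{enumerate}
\end{theorem}

Approximations of Dirac operators are known without these axioms. Recent ones
are the twisted fuzzy tori of Latr\'emoli\`ere \cite{lat} and the mesoscopic
Wilson--Dirac operators of Furuta and Matsuo \cite{FM}. The latter converge in
norm resolvent sense on any closed manifold, and act on its $L^2$ space. The
usual lattice operator already fails to give the right distance \cite{BLS}.
What Theorem \ref{limit} adds is that the first order condition, orientability
and duality all hold exactly at each finite stage.

\section{Local}

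We build $T'$ out of two kinds of four dimensional triples, both with
$D^2=m^2$.

A {\it dimer} has a pivot $x$ and two ends $y,z$, all distinct. It has an
orthonormal basis $u,v,Ju,Jv$, where $u\in H_{xy}$ is even and $v\in H_{xz}$ is
odd. We set $Du=mv$, $Dv=mu$, and let $D$ commute with $J$. Dimers exist in
all four $KO$-dimensions, and $\|[D,f]\|=m|f(y)-f(z)|$.

Let $P$ be an integer matrix with zero diagonal and zero row sums. Pairing the
positive with the negative units in each row gives a direct sum of dimers,
with intersection matrix $P+\sigma P^T$. This sum is orientable provided
\begin{equation}\label{sign}
\sigma P_{xy}P_{yx}\ge0\quad\hbox{for all }x,y .
\end{equation}

A {\it square}, used only in $KO$-dimension $0$, has two points $x\neq y$ and
a sign $s$. Its basis is $u_{ab}\in H_{ab}$, for $a,b\in\{x,y\}$, with
$Ju_{ab}=u_{ba}$. The chirality is $s$ if $a=b$ and $-s$ otherwise. The
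selfadjoint operator $D$ is fixed by
$$Du_{xx}=\frac m{\sqrt2}(u_{xy}+u_{yx}),\qquad
Du_{yy}=\frac{im}{\sqrt2}(u_{xy}-u_{yx}).$$
The intersection matrix is $s(e_x-e_y)(e_x-e_y)^T$, and
$\|[D,f]\|=m|f(x)-f(y)|/\sqrt2$.

The arithmetic we need is contained in the next lemma. We write $\one$ for the
column of ones.

\begin{lemma}\label{block}
Let $k\ge8$ and $t,a_1,\dots,a_k\in\Z$. If $\sigma=1$, assume that $k$ is even
or that both parities occur among the $a_i$. If $\sigma=-1$, assume that $k$
is even and all $a_i=0$. Then there is $Q\in GL_k(\Z)$ with
$$Q^T=\sigma Q,\qquad Q_{ii}=a_i,\qquad \sum_{i<j}Q_{ij}=t,\qquad
\one^TQ^{-1}\one=0 .$$
\end{lemma}

\begin{proof}
For $\sigma=-1$, let the only entries above the diagonal be $Q_{2i-1,2i}=1$
and $Q_{13}=t-k/2$. The Pfaffian is $1$, and the last condition is automatic.

For $\sigma=1$, renumber so that $a_1,\dots,a_4$ have the same parity, and put
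$b_i=a_i-a_1$. There is a unimodular lattice $\Lambda_0$ with a basis
$u_5,\dots,u_k$ such that $u_i^2\equiv b_i$ modulo $2$. Indeed, use the Gram
matrix $(1)$ for each odd $b_i$ and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for pairs of even
ones. If one even $b_i$ is left over, the hypothesis provides an odd one, and
for these two we use
$\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$.

Form the unimodular orthogonal sum
$\Lambda=\langle v,\ell\rangle\oplus\langle e,f\rangle\oplus\Lambda_0$, where
$$v^2=a_1,\qquad \ell^2=e^2=f^2=0,\qquad v\cdot\ell=e\cdot f=1 .$$
For integers $\xi,\eta,\zeta$ put
$$z_1=0,\quad z_2=e,\quad z_3=f,\quad z_4=\xi e+\eta f,\quad
z_5=u_5+\zeta e,\quad z_6=u_6-\eta f,$$
and $z_i=u_i$ for $i\ge7$. The numbers $c_i=(b_i-z_i^2)/2$ are integers
independent of $\zeta$. The vectors $v_i=v+z_i+c_i\ell$ satisfy $v_i^2=a_i$
and $v_i\cdot\ell=1$. Choosing $\eta=1-c_2$ and $\xi=b_4/2-\eta c_3-1$ gives
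$$(v_4-v_1)-\xi(v_2-v_1)-\eta(v_3-v_1)=\ell .$$
So the $v_i$ generate $\ell$, and then $v,e,f$ and all the $u_i$. They are a
basis of $\Lambda$, and their Gram matrix $Q$ is unimodular. If
$\ell=\sum\lambda_iv_i$, then $Q\lambda=\one$, whence
$\one^TQ^{-1}\one=\ell^2=0$.

Finally, the coefficient of $f$ in $\sum v_i$ is $1$. Raising $\zeta$ by one
therefore raises $(\sum v_i)^2=\sum a_i+2\sum_{i<j}Q_{ij}$ by two, and we can
reach $t$.
\end{proof}

Call a partition of $X$ into {\it cells} {\it sparse} for $G$ if each cell has
between $40$ and $79$ points, no edge lies inside a cell, and at most one edge
joins any two cells. Distances between cells refer to the quotient graph.

\begin{proposition}\label{complete}
Let $T$ be an orientable triple supported by $G$, and let a sparse partition
be given. Unless the $KO$-dimension is $0$, assume the cells have even size.
For each $m>0$ there is a sum $T'$ of dimers and squares of mass $m$ such that:
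\begin{enumerate}
\item[(a)] $T\oplus T'$ is orientable and its intersection matrix $\tilde q$
is unimodular;
\item[(b)] $\tilde q$ and $\tilde q^{-1}$ are supported on pairs in equal or
adjacent cells, with entries bounded in terms of $\max|q_{xy}|$ and the degree
of $G$;
\item[(c)] $\|[D',f]\|\le m\max|f(y)-f(z)|$, the maximum being over $y,z$ in
cells at distance at most $2$;
\item[(d)] $|f(y)-f(y')|\le 2\|[D',f]\|/m$ if $y,y'$ lie in one cell.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Blocks.} Divide each cell into five blocks $\alpha_j$, $j\in\Z/5$, all of
size $8$ except perhaps $\alpha_0$. Define signs by
$$s(0)=0,\qquad s(1)=1,\qquad s(2)=-1,\qquad s(-j)=\sigma s(j).$$
Then $\sum_js(j)=0$.

In a cell of odd size we arrange that the $q_{xx}$, $x\in\alpha_0$, have both
parities. If both occur in the cell, this is a matter of choosing $\alpha_0$.
If not, pick two of its points $x,y$ and a sign $s$ with $sq_{xx}\geq0$ and
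$sq_{yy}\ge0$. Add the square $(x,y,s)$, which preserves orientability, and
place $x$ in $\alpha_0$ and $y$ in a block $\alpha_j$ with $s(j)=-s$. From now
on $q$ includes these squares.

{\it A family of unimodular matrices.} Order $X$. On each block take a matrix
from Lemma \ref{block} with diagonal $q_{xx}$, and let $Q$ be their direct
sum. The parameters $t$ will be chosen shortly. Let $\Phi$ be the incidence
matrix of points against blocks. Then $\Phi^TQ^{-1}\Phi=0$. So for {\it every}
integer matrix $N$ indexed by the blocks, Woodbury's formula reduces to
\begin{equation}\label{inverse}
(Q+\Phi N\Phi^T)^{-1}=Q^{-1}-Q^{-1}\Phi N\Phi^TQ^{-1}.
\end{equation}

Set $N_{\alpha\alpha'}=q_{xy}$ if an edge joins $x\in\alpha$ to
$y\in\alpha'$, and $N_{\alpha\alpha'}=0$ otherwise. This is well defined by
sparsity. The matrix $q_0=Q+\Phi N\Phi^T$ agrees with $q$ on the diagonal and
on the edges of $G$. If $P_0$ is the strictly upper triangular part of
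$q_0-q$, then
$$q_0=q+P_0+\sigma P_0^T .$$
It remains to correct the row sums $r_x$ of $P_0$, so that it can be realized
by dimers.

{\it Row sums.} A block contributes its parameter $t$ to the sum of the $r_x$
over its cell, and the other contributions do not depend on $Q$. Take $t=0$ in
four blocks of each cell, and choose the fifth so that this sum vanishes.

Call a pair of points {\it internal} if they lie in different blocks of the
same cell. For $x,y$ in one cell, take $z$ in a block of that cell containing
neither. In terms of matrix units,
$$(E_{xz}-\sigma E_{zx})-(E_{yz}-\sigma E_{zy})$$
has row sums $e_x-e_y$. An integer combination $F$ of such matrices is
therefore supported on internal pairs, satisfies $F+\sigma F^T=0$, and has row
sums $-r_x$.

{\it Signs.} In each cell define
$$S_{xy}=s(j-i)\,L/|\alpha_j|\qquad(x\in\alpha_i,\ y\in\alpha_j),$$
and let $S$ vanish between different cells. Here $L$ is a common multiple of
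the block sizes, so large that $|S_{xy}|\ge79+|(P_0+F)_{xy}|$ on the internal
pairs of the cell. The rows of $S$ sum to zero. Also $S+\sigma S^T$ is
constant on each pair of blocks, so it equals $\Phi N'\Phi^T$ for some $N'$.

The matrix $P=P_0+F+S$ has zero diagonal and zero row sums, and vanishes on
the edges of $G$. On an internal pair $P_{xy}$ has the sign $s(j-i)$, so
(\ref{sign}) holds and the chirality agrees with that of any square there. On
every other pair one of $P_{xy},P_{yx}$ is zero. Hence adding the dimers of
$P$ preserves orientability, and it gives
$$\tilde q=q+P+\sigma P^T=Q+\Phi(N+N')\Phi^T .$$

Now (\ref{inverse}) gives (a) and the supports in (b). Once $\max|q_{xy}|$ and
the degree are bounded, the choices of $t,Q,F,L$ in a cell depend on data with
finitely many possible values. This gives the bounds in (b). The ends of a
dimer lie in cells at distance at most $1$ from that of its pivot, which
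gives (c).

For (d), recall that $|P_{xy}|\ge79$ on internal pairs. When pairing the units
of row $x$, we may thus begin with one dimer for each choice of internal pairs
$(x,y),(x,z)$ with $P_{xy}>0>P_{xz}$. Given $y,y'$ in a cell, take $x$ in a
block of that cell containing neither. At most two dimers with pivot $x$ then
link $y$ to $y'$.
\end{proof}

Sparse partitions come from an exchange argument of the kind used in graph
packing \cite{SS}.

\begin{lemma}\label{partition}
A connected graph of degree at most $\Delta$ with at least $K$ vertices has a
sparse partition whose cells have diameter at most $6K$, and in which all
cells but at most one have $40$ points.
\end{lemma}

\begin{proof}
The vertices of a finite connected graph can be listed so that consecutive
ones are at distance at most $3$ \cite{sek}. Cut this list into intervals of
length $K$, the last having length in $[K,2K)$. Each interval has diameter at
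most $6K$. Divide the intervals into cells of size $40$, allowing one cell in
the last interval to have up to $79$ points.

Call two points of a cell {\it close} if their distance in $G$ is $1$ or $2$.
Call two disjoint edges $xx',yy'$ {\it parallel} if $x,y$ share a cell and
$x',y'$ share a cell. Choose the division to minimize first the number of
close pairs, and then the number of parallel pairs. The partition is sparse if
both numbers are zero.

Let $x$ lie in a cell $C$. At most $1+79\Delta+(79\Delta)^2\le(80\Delta)^2$
cells are within distance $2$ of $C$. So the same interval contains a cell
$C'$ at distance at least $3$ from $C$. Exchange $x$ with a point $z\in C'$.
Afterwards neither $x$ nor $z$ belongs to a close pair, and other pairs are
unaffected. By minimality $x$ was in no close pair. So there are no close
pairs, before or after the exchange.

Suppose that after the exchange $xx',yy'$ are parallel, with
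$y\in C'\setminus\{z\}$. We have $x'\ne z$ because $C,C'$ are not adjacent,
and $y'\ne z$ because $y,z$ were not close. Also $x',y'\neq x$. Thus $x',y'$
already shared a cell, which was within distance $1$ of both $C$ and $C'$.
This is impossible. The same reasoning applies to $z$, and parallel pairs
involving neither point are unaffected. By minimality $x$ was in no parallel
pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{complete} to the partition of Lemma \ref{partition}.
All its cells are even if $|X|$ is. Points in equal or adjacent cells are at
distance at most $R$, and points in cells at distance $2$ are at distance at
most $2R$. This gives (i)--(iii).

If $d_D\le h$ on the edges, then $|f(x)-f(y)|\le h\|[D,f]\|$ there. So
$m=1/(2Rh)$ gives $\|[D',f]\|\le\|[D,f]\|$, and the seminorm is unchanged.

Finally let $|X|$ be odd. In $KO$-dimensions $2$ and $6$ the matrix $q$ is
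skew, hence singular, as observed for the standard model in \cite{CCM}. In
$KO$-dimension $4$, $J$ is a quaternionic structure on both graded parts of
$H_{xx}$, so $q_{xx}$ is even. Then $q$ is alternating modulo $2$ and has even
determinant.
\end{proof}

\section{Specific}

Let us return to $q^{(n)}$ with $6\mid n$. If $\beta$ is not required to be
local, eight new states are enough, even for $n=6$. Add the squares $(1,2,-1)$
and $(2,3,-1)$, whose signs agree with those of $q^{(n)}$.

The principal minors of $q^{(n)}$ on $k<n$ consecutive points obey
$p_k=-p_{k-1}-p_{k-2}$, so they run through $1,-1,0$ with period three,
starting from $p_0=1$. The block on the points $4,\dots,n$ thus has
determinant $p_{n-3}=1$. Its inverse has $p_{n-4}=0$ in the two diagonal
corners and $1$ in the other two. Eliminating this block from the new
intersection matrix leaves
$$
\begin{pmatrix}-2&2&-1\\2&-3&2\\-1&2&-2\end{pmatrix},
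$$
of determinant $-1$. Duality is restored at every size where it failed
rationally.

The zero modes of that model remain, so it is better to start from staggered
fermions (compare \cite{DS}). On $X=\Z/n$, with $n\geq3$ and $h=2\pi/n$, take
odd vectors $a_l\in H_{ll}$ and even vectors $b_l\in H_{l,l+1}$. Let
$a_l,b_l,Ja_l,Jb_l$ be an orthonormal basis, and define $D$ by
$$Db_l=(a_{l+1}-a_l)/h,\qquad D=D^*,\qquad DJ=JD .$$
This is an orientable triple of $KO$-dimension $0$. It has
$\|[D,f]\|=\max_l|f(l+1)-f(l)|/h$, so $d_D$ is exactly arc length. The
eigenvalues are $\pm(2/h)\sin(\pi k/n)$, $0\le k<n$, each twice. They converge
to the integers, each with multiplicity four.

Now $q$ is minus the Laplacian of the cycle, and duality fails for every $n$.
Theorem \ref{main} restores it for all large $n$, with multiplicities and
range independent of $n$. The distance stays exact and the limit spectrum is
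the same.

The graded tensor product of $d$ copies is an orientable triple on
$(\Z/n)^d$, supported by a graph of degree $3^d-1$. The $j$th term of $[D,f]$
is its odd part for the $j$th grading, so its norm is at most $\|[D,f]\|$.
Hence $d_D\le dh$ on the edges, and Theorem \ref{main} applies again. Since
$D^2$ is the sum of the $d$ squares, its eigenvalues converge to $|k|^2$,
$k\in\Z^d$, with $4^d$ states for each $k$. Thus the hypercubic lattice
algebra of \cite{GS} does carry difference operators of bounded range that
satisfy the first order, orientability and duality axioms together.

\section{Continuous}

We prove Theorem \ref{limit}. As in \cite{previous}, the bimodule lives near
the diagonal of $M\times M$. Unwanted modes are lifted by a Wilson term
\cite{wilson}, acting at a scale much larger than the mesh, as in \cite{FM}.
The point is to split every operator into a part commuting with the left
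action and a part commuting with the right action. Throughout,
$m=\delta^{-1/2}$, and constants depend only on $M$.

\medskip\noindent{\bf Two-point spinors.}
Let ${\cal H}$ be the space of $L^2$ sections $u(x,y)\in{\cal S}_x$ on
$\{d_M(x,y)<\delta\}$. If $\theta_{xy}:{\cal S}_y\to{\cal S}_x$ is parallel
transport along the short geodesic, the flip
$$({\cal F}u)(x,y)=\theta_{xy}u(y,x)$$
is a unitary involution commuting with ${\cal C}$.

Fix a smooth $\varphi\ge0$, constant near $0$ and supported in $[0,1/2]$, with
$\int_{\R^d}\varphi(|v|)^2dv=1$. Put
$\chi(x,y)=\delta^{-d/2}\varphi(d_M(x,y)/\delta)$ and
$w(x)=(\int\chi^2dy)^{-1/2}$. Normal coordinates give $w=1+O(\delta^2)$ in
$C^1$. The map
$$(V\psi)(x,y)=\chi(x,y)w(x)\psi(x)$$
is an isometry from $L^2({\cal S})$ into ${\cal H}$. Its range projection
$\Pi=VV^*$ commutes with functions of $x$, so $\Pi'={\cal F}\Pi{\cal F}$
commutes with functions of $y$. Let $D_x$ be $D_M$ acting in the first
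variable, and set
$${\cal D}=D_x+{\cal F}D_x{\cal F},\qquad W=m(2-\Pi-\Pi') .$$

\begin{lemma}\label{consistent}
For smooth $\psi$,
$$\|{\cal D}V\psi-VD_M\psi\|\le c\delta\|\psi\|,\quad
\|{\cal F}V\psi-V\psi\|\le c\delta\|\psi\|_{H^1},\quad
\|WV\psi\|\le c\delta^{1/2}\|\psi\|_{H^1}.$$
\end{lemma}

\begin{proof}
Write $\phi=w\psi$ and $[D_M,f]=\cl(df)$. Then
$$D_xV\psi=\cl(d_x\chi)\phi(x)+\chi\,(D_M\phi)(x).$$
Next, ${\cal F}V\psi=\chi\,\theta_{xy}\phi(y)$. The covariant derivative
$\nabla_x\theta_{xy}$ is smooth and vanishes on the diagonal, so it is
$O(\delta)$. Hence
$${\cal F}D_x{\cal F}V\psi=\theta_{xy}\cl(d_y\chi)\theta_{yx}\phi(x)
+O(\delta)\chi|\phi(x)| .$$
Since $\chi$ is a function of the distance, parallel transport takes $d_y\chi$
to $-d_x\chi$. The two terms containing derivatives of $\chi$ cancel, and the
first estimate follows.

For $y=\exp_xv$ with $|v|<\delta$ we have
$$|\theta_{xy}\phi(y)-\phi(x)|^2\le\delta^2\int_0^1|\nabla\phi|^2(\exp_xtv)\,dt.$$
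Integrate against $\chi^2$, using $dy\le2\,dv$ and the invariance of $|v|$ and
of $dx\,dv$ under the geodesic flow. This gives the second estimate. The third
follows from $WV\psi=m(1-\Pi')(V\psi-{\cal F}V\psi)$.
\end{proof}

\noindent{\bf A finite triple.}
We make three choices, in this order.

The operator $V^*{\cal F}V$ has a bounded kernel, so it is compact. Choose
$\lambda\ge1/\delta$ such that the spectral projection ${\cal P}$ of $D_M$ on
$[-\lambda,\lambda]$ satisfies
\begin{equation}\label{cut}
\|(1-{\cal P})V^*{\cal F}V\|\le\delta .
\end{equation}

Let $B_1$ be the compression to ${\cal H}$ of $h^{-1}\sin(hD_x)$, defined on
$M\times M$, and let $B=B_1+{\cal F}B_1{\cal F}$. The range of $V{\cal P}$ is
a finite dimensional space of smooth sections of compact support in
$\{d_M<\delta\}$. So we can choose $h\le1$ with
$\|(B-{\cal D})V{\cal P}\|\le\delta$.

Divide $M$ into finitely many Borel sets $M_i$, $i\in I\subset\Z$, of diameter
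at most $r$, and pick $z_i\in M_i$. Let $E$ be the projection onto the span of
the sections
$$1_{M_i\times M_j}u,\qquad i\ne j,\quad
u\in{\rm ran}\,V{\cal P}+{\rm ran}\,{\cal F}V{\cal P}.$$
It commutes with ${\cal F}$, with ${\cal C}$, and with the functions
$1_{M_i}(x)$ and $1_{M_j}(y)$. On the range of $V{\cal P}$, the operator $1-E$
is restriction to $\bigcup M_i\times M_i$, a set whose measure tends to zero
with $r$. So we can choose $r\le\min(\delta^2,\delta h)$ with
$\|(1-E)V{\cal P}\|\le\delta h$.

On $H_1=\C^2\otimes E{\cal H}$ let $\C^I$ act by step functions of $x$, and put
$$\gamma=\tau_3,\qquad J=\hat J{\cal F},\qquad D_1=E(\tau_2B+\tau_1W)E .$$
The right action is by step functions of $y$. Moreover
$$D_1=Y+JYJ^{-1},\qquad
Y=E\big(\tau_2{\cal F}B_1{\cal F}+m\tau_1(1-\Pi)\big)E,$$
and $Y$ commutes with the left action. This implies the first order condition,
so we have a triple on $I$. It has $H_{ii}=0$, and $H_{ij}=0$ if
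$d_M(z_i,z_j)>2\delta$.

Let $f$ be real and $1$-Lipschitz on $M$, and let $f_r=f(z_i)$ on $M_i$.
Duhamel's formula gives $\|[e^{\pm ihD_M},f]\|\le h$. Therefore
$\|[B_1,f_r]\|\le1+2r/h$. Also
$\|[\Pi',f_r]\|=\|[\Pi',f_r(x)-f(y)]\|\le2(\delta+r)$. Together these give
\begin{equation}\label{speed}
\|[D_1,f_r]\|\le1+6\delta^{1/2}.
\end{equation}

\noindent{\bf Resolvents.}
Put $\hat V=1\otimes EV{\cal P}$ and $\hat R=(\hat D-i)^{-1}$. We have
$\|B\|\le2/h$ and $\|W\|\le2m$, and $\hat R$ is bounded from $L^2$ to $H^1$.
Lemma \ref{consistent} and the choices of $h$ and $r$ then give
\begin{equation}\label{cons}
\|(D_1\hat V-\hat V\hat D)\hat R\|\le c\delta^{1/2}.
\end{equation}

Now let $u=(D_1+i)^{-1}g$ with $\|g\|=1$. Since $\tau_1$ and $\tau_2$
anticommute,
$$m\|(1-\Pi)u\|^2+m\|(1-\Pi')u\|^2=\langle u,Wu\rangle
={\rm Re}\,\langle\tau_1u,D_1u\rangle\le1 .$$
By (\ref{cut}), each of the three terms of
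$$(1-V{\cal P}V^*)u=(1-\Pi)u+V(1-{\cal P})V^*(1-\Pi')u
+V(1-{\cal P})(V^*{\cal F}V)V^*{\cal F}u$$
has norm at most $\delta^{1/4}$. Applying $E$, we get
$\|(1-\hat V\hat V^*)(D_1+i)^{-1}\|\le3\delta^{1/4}$. With $R_1=(D_1-i)^{-1}$,
the adjoint of this bound and (\ref{cons}) control the two terms of
$$R_1-\hat V\hat R\hat V^*=R_1(1-\hat V\hat V^*)
-R_1(D_1\hat V-\hat V\hat D)\hat R\hat V^* .$$
This proves the estimate in (iii) for $D_1$. On the range of ${\cal P}$, the
map $\hat V$ is within $\delta$ of an isometry, and $\lambda\to\infty$. So the
eigenvalues converge with multiplicity.

For (iv), use that ${\cal P}\to1$ strongly, that $f_r\to f$ uniformly, and
that $J\hat V-\hat V\hat J=E({\cal F}V-V){\cal P}\hat J$, which is controlled
on $H^1$ by Lemma \ref{consistent}.

The remaining steps only add summands on which $|D|\ge m$. They preserve (iii)
and (iv).

\medskip\noindent{\bf Orientation.}
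Let $\omega$ act on $H_{ij}$ as ${\rm sign}(j-i)$. Since $H_{ii}=0$, it is a
selfadjoint unitary, and it anticommutes with $J$. Put $\nu=\tau_1\omega$. Put
$\kappa=\gamma$ if $\sigma=1$, and $\kappa=\omega\gamma$ if $\sigma=-1$. Both
are selfadjoint unitaries commuting with the two actions, and
$$J\nu=-\nu J,\qquad J\kappa=\kappa J,\qquad \kappa\nu=-\nu\kappa .$$

Let $X_2=I\times\{\pm1\}$ and $H_2=H_1\otimes\C^2$, with Pauli matrices
$\rho_j$ on the new factor. The function $s(i,\pm1)=\pm1$ acts as $\rho_3$,
and the grading is $\gamma\otimes1$. Define
$$U=\frac{1+\kappa}2\otimes1+\frac{1-\kappa}2\otimes\rho_1,\qquad
J_2=U(J\otimes{\rm conj}),$$
$$Z=\big(Y+(\|Y\|+m)\nu\big)\otimes1,\qquad D_2=Z+J_2ZJ_2^{-1}.$$
The involution $U$ commutes with $J\otimes{\rm conj}$ and with the grading, so
the signs $\epsilon,\sigma$ are unchanged. We find $s^\circ=\kappa\otimes\rho_3$,
so the two actions commute. Since $Z$ commutes with the left action, the first
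order condition holds.

As $ss^\circ=\kappa$, this triple is orientable. For $i\ne j$, the chirality of
the pair $((i,a),(j,a'))$ is $aa'$ if $\sigma=1$, and
$aa'\,{\rm sign}(j-i)$ if $\sigma=-1$. Call this sign $\Gamma$, also when the
corresponding subspace is zero.

On the eigenspace $\rho_1=1$ we have $U=1$, and we recover $D_1$, $J$ and the
action of $\C^I$. We let $\hat V$ take its values there. On the eigenspace
$\rho_1=-1$ we have $U=\kappa$, so
$$D_2=Y+\kappa JYJ^{-1}\kappa+2(\|Y\|+m)\nu,$$
and $|D_2|\ge2m$ there. Finally $[D_2,f_r]=U([D_1,f_r]\otimes1)U$, so
(\ref{speed}) still holds.

\medskip\noindent{\bf Distance and duality.}
For each $i,j$ with $d_M(z_i,z_j)\le\delta$, including $i=j$, choose
$k\ne i,j$ with $d_M(z_k,z_i)\le\delta$. This is possible because
$r\le\delta^2$. Add a dimer with pivot $(k,1)$ and ends $(i,a),(j,a')$, where
$a,a'$ are chosen so that its chiralities agree with $\Gamma$. If $i=j$ this
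forces $a'=-a$. Give it mass $\delta^{-1}$ if $i\ne j$, and $\delta^{-2}$ if
$i=j$. The triple remains orientable.

Next attach $39$ new points to each point of $X_2$, letting their projections
act by zero. Call the resulting set $X$, and let $p$ send all the points lying
over $i$ to $z_i$. Join $x\ne y$ when $H_{xy}\ne0$. The groups of $40$ points
form a sparse partition for this graph, and the images of adjacent cells are
at distance at most $2\delta$. Proposition \ref{complete}, with mass $m$, now
gives an orientable triple with Poincar\'e duality that satisfies (i).

It remains to prove (ii). Let $f$ be real and $1$-Lipschitz. The dimers just
described have commutator at most $1$ with $f\circ p$. Those of Proposition
\ref{complete} have commutator at most $4\delta m\le1$. By (\ref{speed}),
taking for $f$ a distance function,
$$d_D(x,y)\ge d_M(px,py)/(1+6\delta^{1/2}).$$

Conversely, let $g\in\C^X$ satisfy $\|[D,g]\|\le1$. By Proposition
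\ref{complete}(d), $g$ varies by at most $2\delta^{1/2}$ on each cell. The
other dimers give
$$|g(i,1)-g(i,-1)|\le\delta^2,\qquad
|g(i,1)-g(j,1)|\le\delta+2\delta^2\quad\hbox{if }d_M(z_i,z_j)\le\delta .$$
Cut a minimizing geodesic from $px$ to $py$ into at most
$1+d_M(px,py)/(\delta-2r)$ arcs of length at most $\delta-2r$. Replace each
endpoint by the marked point $z_i$ of its piece, and sum. This gives
$|g(x)-g(y)|\le d_M(px,py)+c\delta^{1/2}$, and Theorem \ref{limit} is proved.
\qed

\section{Worth noting}

\begin{itemize}
\item
Theorem \ref{main} needs some lower bound on $|X|$ in terms of $\Delta$. If
$q_{xy}=1$ for all $x,y$, an orientable extension has only even vectors, so
nothing massive can be added. We have not tried to optimize $K$.

\item
The dual class also has the required reality. The real form of
$A^\circ\otimes A$ defined by the flip has one summand $\R$ for each point and
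one summand $\C$ for each unordered pair. In degrees $0,2,4,6$, the classes
coming from $KR$ are thus the matrices that are symmetric, skew, symmetric
with even diagonal, and skew. Each property passes from a unimodular $q$ to
$q^{-1}=q^{-1}qq^{-1}$.

\item
The duality in Theorem \ref{limit} is that of each finite space. We do not
claim that it converges to the duality of $M$: the doubled operator $\hat D$,
graded by $\tau_3$, has zero class in $K$-homology. Also, the multiplicities
in that theorem are not bounded uniformly in $\delta$, in contrast with the
lattices of Section 3.

\item
Our triples are direct sums, and irreducibility is not imposed. We have not
treated algebras with matrix summands of different sizes, where the index of a
massive sector becomes a weighted sum of the $q_{xy}$.
\end{itemize}

\end{document}
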